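\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\widetilde X}
\newcommand{\frsw}{\mathfrak{sw}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Hypersurface singularities with star--shaped graph]
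{The geometric genus of hypersurface singularities with star--shaped graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider isolated hypersurface singularities in $\C^3$ whose link is a rational
homology sphere with star--shaped graph. If such a germ has a divisorial log terminal
embedded model in which no three exceptional components meet, then its geometric genus
is given by Pinkham's formula. Hence it agrees with both the Seiberg--Witten and the path
lattice cohomology candidates. The proof rests on a vanishing theorem for Weil divisors
on surfaces of rank one, derived from Heegaard Floer theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This section states the results. Definitions, background and examples are collected in
Section \ref{s:2}.

Mendris and N\'emethi \cite{MN} conjectured, among other things, that the geometric
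genus $p_g$ of a hypersurface singularity in $\C^3$ is determined by its link $M$
whenever $M$ is a rational homology sphere. There are two topological candidates for
$p_g$. One is the normalized Seiberg--Witten invariant \cite{NN1}. The other is the path
lattice cohomology invariant $\min_\gamma eu(\bH^0(\gamma))$, which by N\'emethi and
Sigur\dh sson \cite{NS} computes $p_g$ for superisolated and Newton non--degenerate
germs. For star--shaped graphs the two candidates coincide with Pinkham's number $P(M)$,
the geometric genus of the weighted homogeneous germs with link $M$.

Star--shaped graphs were singled out in \cite[3.3]{LMN} as the decisive test of the
topological nature of $p_g$, and in the same article the test was shown to fail for
Gorenstein germs. For hypersurfaces, the positive answers in the works above use
equations of a prescribed shape. We replace this by a condition on the way in which the
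exceptional surfaces of an embedded model meet each other. Their number is arbitrary,
and the initial forms of the equation may be degenerate, reducible or non--reduced.

\begin{theorem}\label{th:main}
Let $(X,0)\subset(\C^3,0)$ be a non--rational isolated hypersurface singularity whose
link $M$ is a rational homology sphere and whose minimal good resolution graph is
star--shaped. Assume that it has a dlt model without exceptional triple points
(Definition \ref{def:model}). Then:

(a) the graded ring associated with the central curve is normal: it is the ring of a
weighted homogeneous singularity with link $M$;

(b) $p_g=P(M)=-\frsw(M)-(K^2+|\mathcal V|)/8=\min_\gamma eu(\bH^0(\gamma))$.
\end{theorem}

The main tool is the following statement about projective surfaces. We say that a
normal projective surface has {\it rank one} if the second Betti number of a resolution
exceeds the number of exceptional curves by one. For a Weil divisor $D$ and an
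irreducible curve $B$ we write $\cO_B(D):=\cO(D)/\cO(D-B)$.

\begin{theorem}\label{th:van}
Let $S$ be a normal complex projective surface of rank one.

(a) If the singularities of $S$ are rational, then $\chi(S,\cO(D))\geq 0$ for every
Weil divisor $D$.

(b) Let $B\subset S$ be an irreducible curve along which $S$ has only rational
singularities. Assume that $H^1(\cO_B(iB))=0$ for all $i\geq 0$. Then all the
singularities of $S$ are rational, and $H^1(S,\cO(D))=0$ for every Weil divisor $D$.
\end{theorem}

Nothing is assumed here about the sign of $K_S$.

Theorem \ref{th:main} is only a partial answer to the question of \cite{MN}. We do not
know whether the hypothesis on triple points can be removed, and we prove nothing about
graphs with several nodes.

Section \ref{s:3} proves Theorem \ref{th:van}. In Section \ref{s:4} the minimal model
program is used to verify its hypothesis on each exceptional surface of a suitable
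embedded model. In Section \ref{s:5} these surfaces are contracted one at a time. The
resulting threefolds need not be log canonical, but Theorem \ref{th:van} keeps the
relevant sheaves Cohen--Macaulay. This allows us to lift every section from the central
curve to $\C^3$.

\section{Preliminaries, earlier results, examples}\label{s:2}

\subsection{Star--shaped graphs.}\label{ss:star}
Let $(X,0)$ be a non--rational normal surface singularity whose minimal good resolution
graph is a star--shaped tree of rational curves. Let $C$ be the central curve, $-b$ its
self--intersection, and $(\alpha_i,\omega_i)_{i=1}^\nu$ the Seifert invariants of the
legs. Contracting the legs we get a partial resolution $X^\flat\to X$ with cyclic
quotient singularities and with the single exceptional curve $C\simeq\bP^1$. The pair
$(X^\flat,C)$ is purely log terminal. Since $X$ is not a quotient singularity,
\begin{equation}\label{eq:nef}
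(K_{X^\flat}+C)\cdot C=\nu-2-\textstyle\sum_i 1/\alpha_i\geq 0.
\end{equation}
The sheaf $\cL_\lambda:=\cO_{X^\flat}(-\lambda C)/\cO_{X^\flat}(-(\lambda+1)C)$ is a
line bundle on $C$ of degree
$N_\lambda=\lambda b-\sum_i\lceil \lambda\omega_i/\alpha_i\rceil$. The ring
$$R:=\textstyle\bigoplus_{\lambda\geq 0}H^0(C,\cL_\lambda)$$
defines a normal weighted homogeneous singularity with the same graph as $X$. Its
geometric genus is
$$P(M):=\textstyle\sum_{\lambda\geq 0}h^1(\cL_\lambda)
=\sum_{\lambda\geq0}\max\{0,-N_\lambda-1\},$$
see \cite{P} and \cite[\S 6]{TW}.

Let $\gr\cO_{X,0}\subset R$ be the graded ring of the filtration given by $\ord_C$. We
have $p_g=h^1(\cO_{X^\flat})$, and $H^1(\cO_{X^\flat}(-\lambda C))=0$ for
$\lambda\gg0$. Hence the cohomology sequences defining the sheaves $\cL_\lambda$ give
the formula of Tomari and Watanabe:
\begin{equation}\label{eq:TW}
p_g=P(M)-\dim\,(R/\gr\cO_{X,0}).
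\end{equation}

\subsection{The two topological candidates.}\label{ss:cand}
Fix a good resolution with exceptional curves $\{E_v\}_{v\in\mathcal V}$ and integral
canonical cycle $K$, and put $\chi(l)=-(l,l+K)/2$. A path $\gamma=\{l_i\}$ runs from $0$
to $-K$, adding one curve $E_v$ at each step, and
$eu(\bH^0(\gamma))=\sum_i\max\{0,\chi(l_i)-\chi(l_{i+1})\}$. We denote by $\frsw(M)$ the
Seiberg--Witten invariant of the canonical $spin^c$--structure, with the sign
convention of \cite{NS}.

For weighted homogeneous germs both candidates equal the geometric genus, by \cite{NN2}
and by part (a) of the main theorem of \cite{NS}. Thus
\begin{equation}\label{eq:top}
P(M)=-\frsw(M)-(K^2+|\mathcal V|)/8=\min_\gamma eu(\bH^0(\gamma)).
\end{equation}
By (\ref{eq:TW}) and (\ref{eq:top}), both parts of Theorem \ref{th:main} follow from
\begin{equation}\label{eq:goal}
\gr\cO_{X,0}=R.
\end{equation}

\subsection{Embedded models.}\label{ss:model}
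By finite determinacy we may assume that $X=\{f=0\}$ with $f$ a polynomial. Let
$V\subset\C^3$ be an affine neighborhood of $0$ in which $X\setminus 0$ is smooth.

\begin{definition}\label{def:model}
A {\it dlt model} of $X\subset V$ is a projective birational morphism $\pi:Z\to V$,
which is an isomorphism over $V\setminus 0$, such that $Z$ is $\Q$--factorial and
$(Z,\X+E)$ is divisorial log terminal. Here $\X$ is the strict transform of $X$, and $E$
is the reduced exceptional divisor. An {\it exceptional triple point} is a point lying
on three components of $E$.
\end{definition}

Embedded resolutions with simple normal crossings are dlt models, but weighted blow ups
usually provide much smaller ones.

\begin{example}
(a) For a semi--weighted homogeneous germ, a single weighted blow up is a dlt model.

(b) Let $X$ be superisolated, and assume that its tangent cone is a rational curve with
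a single cusp, which has one Puiseux pair $(p,q)$. After blowing up the origin, near the
cusp one has $E=\{t=0\}$ and $\X=\{t=u^p+v^q+\cdots\}$. The blow up with weights
$(q,p,pq)$ for $(u,v,t)$ gives a dlt model with two exceptional components. The graph
of $X$ is star--shaped, so Theorem \ref{th:main} applies. In this case its conclusion
is known from \cite{BL,NS}; it is equivalent to the semigroup distribution property of
the curve.
\end{example}

\begin{para}\label{facts}
We use the following standard facts about a $\Q$--factorial dlt threefold $(Z,\Delta)$,
see \cite[Ch.~3 and 5]{KM}, \cite[Ch.~4]{K} and \cite{FA}.

(i) $Z$ has rational singularities, and $\cO_Z(D)$ is Cohen--Macaulay for every Weil
divisor $D$ \cite[5.22, 5.25]{KM}.

(ii) The log canonical centers are the components of the intersections of components of
$\lfloor\Delta\rfloor$. These intersections are normal, and the pair has simple normal
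crossings at their generic points \cite[4.16]{K}.

(iii) For a component $S$ of $\lfloor\Delta\rfloor$ one has
$(K_Z+\Delta)|_S=K_S+\Delta_S$, where $\Delta_S\geq0$ and $(S,\Delta_S)$ is dlt. The
curves cut out by the other components of $\lfloor\Delta\rfloor$ have coefficient one in
$\Delta_S$. In particular, $S$ has only quotient singularities.

(iv) Any $(K_Z+\Delta)$--negative extremal ray over $V$ can be contracted or flipped,
and every sequence of such steps terminates. A step preserves $\Q$--factoriality and
the dlt property, and it creates no new log canonical center.

We also use the negativity lemma \cite[3.39]{KM} and the following case of the
connectedness theorem \cite[5.48]{KM}. If $K_Z+\Theta=\pi^*(K_V+cX)$ with $c\geq0$,
then the non--klt locus of $(Z,\Theta)$ is connected near $\pi^{-1}(0)$.
\end{para}

\subsection{Related work.}
Borodzik and Livingston \cite{BL} used the $d$--invariant to control linear systems
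associated with rational cuspidal curves, and \cite{NS} interpreted their theorem as a
formula for $p_g$. Section \ref{s:3} is inspired by this. The $d$--invariant has also
been used to obstruct the existence of rational homology projective planes with given
quotient singularities, e.g.\ in \cite{JPP}. A Cohen--Macaulay property akin to the one
in Section \ref{s:5} was obtained by Wahl \cite{W} for rational homology disk
smoothings of weighted homogeneous singularities. He showed, using their classification,
that the total space can be chosen to be log terminal.

\section{The proof of Theorem \ref{th:van}}\label{s:3}

\subsection{The Euler characteristic.}
We need two results from Heegaard Floer theory.

First, let $N$ be a smooth compact negative definite 4--manifold whose boundary
components $M_x$ are rational homology spheres. Then every $spin^c$--structure
$\mathfrak s$ on $N$ satisfies
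\begin{equation}\label{eq:OS}
c_1(\mathfrak s)^2+b_2(N)\leq 4\textstyle\sum_x d(M_x,\mathfrak s|_{M_x}).
\end{equation}
For connected boundary this is \cite[Theorem 9.6]{OS}. The general case follows by
drilling out arcs, since $d$ is additive under connected sums.

Second, let $M_x$ be the link of a rational singularity. Let $L_x$ be the lattice of a
good resolution, of rank $s_x$, and let $k$ be a characteristic element of its dual.
Then, by \cite[\S 8]{N},
\begin{equation}\label{eq:d}
d(M_x,[k])=\max_{k'\in k+2L_x}\ \frac{(k')^2+s_x}{4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:van}(a)]
Let $\phi:T\to S$ be a good resolution. Its signature is $\sigma(T)=1-\sum_xs_x$, where
$x$ runs over the singular points of $S$. Let $D'$ be any divisor on $T$ with
$\phi_*D'=D$. The sheaf $\phi_*\cO(D')$ has finite colength in $\cO(D)$, and
$R^1\phi_*\cO(D')$ has finite length. Therefore
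$$\chi(S,\cO(D))\geq\chi(S,\phi_*\cO(D'))\geq\chi(T,\cO(D'))
=\frac{k^2-\sigma(T)}{8},\qquad k:=K_T-2D'.$$
Write $k=\kappa+\sum_xk_x$, where $k_x\in L_x\otimes\Q$ and $\kappa$ is orthogonal to
the exceptional curves. Adding exceptional cycles to $D'$ leaves $\kappa$ fixed, and
moves the elements $k_x$ independently through the classes $k_x+2L_x$. By (\ref{eq:d}),
the best choice gives
\begin{equation}\label{eq:chi}
\chi(S,\cO(D))\geq\frac{\kappa^2-1}{8}+\frac12\sum_xd(M_x,[k_x]).
\end{equation}

Remove from $T$ plumbed neighborhoods of the exceptional sets (or a ball, if $S$ is
smooth), and reverse the orientation. Since $S$ has rank one, the resulting manifold
$N$ is negative definite with $b_2(N)=1$. Its oriented boundary is $\sqcup_xM_x$. A
$spin^c$--structure of $T$ with Chern class $k$ restricts to a structure on $N$ with
$c_1^2=-\kappa^2$. Hence (\ref{eq:OS}) reads $1-\kappa^2\leq4\sum_xd(M_x,[k_x])$, that
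is, the right hand side of (\ref{eq:chi}) is non--negative.
\end{proof}

\subsection{The vanishing.}

\begin{lemma}\label{lem:q}
Let $S$ be a normal projective surface, and $B\subset S$ a rational curve with $B^2>0$
along which $S$ has rational singularities. Then $H^1(T,\cO_T)=0$ for any resolution
$T$ of $S$. In particular, $H^1(S,\cO_S)=0$.
\end{lemma}
\begin{proof}
The preimage of $B$ is a connected union of rational curves, so the Albanese map
contracts it. It supports a divisor of positive square. By the Hodge index theorem the
Albanese map is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:van}(b)]
The case $i=0$ of the hypothesis says that $B\simeq\bP^1$. Thus each $\cO_B(D)$, being
torsion free of rank one, is a line bundle on $\bP^1$. As $S$ has rank one, $B^2>0$.

By the hypothesis, $H^2(\cO((i-1)B))\simeq H^2(\cO(iB))$ for all $i\geq0$. By Serre
duality these groups vanish for $i\gg0$. Hence
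\begin{equation}\label{eq:H2}
H^2(S,\cO_S)=0\qquad\text{and}\qquad H^0(S,\cO(K_S+B))=0.
\end{equation}
For a resolution $\phi:T\to S$ there is an exact sequence
$H^1(\cO_T)\to H^0(R^1\phi_*\cO_T)\to H^2(\cO_S)$. Lemma \ref{lem:q} now shows that all
singularities of $S$ are rational, so part (a) applies. We distinguish three cases.

{\it Case 1: $h^0(D)=h^2(D)=0$.} Then $-h^1(D)=\chi(D)\geq0$, so $h^1(D)=0$.

{\it Case 2: $h^0(D)>0$.} We may assume that $D=D'+iB$, where $i\geq 0$ and $D'$ is
effective and does not contain $B$. Then $\cO_B(iB)$ is a subsheaf of finite colength
of $\cO_B(D)$, so $H^1(\cO_B(D))=0$. Consequently $H^1(\cO(D-B))\to H^1(\cO(D))$ is
onto. Subtracting $B$ as long as there are sections, we may assume that $h^0(D-B)=0$.
We also have $h^2(D-B)=0$. Indeed, the product of a section of $K_S+B-D$ and a section
of $D$ would contradict (\ref{eq:H2}). By Case 1, $h^1(D-B)=0$, and so $h^1(D)=0$.

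{\it Case 3: $h^2(D)>0$.} Apply Case 2 to $K_S-D$ and use Serre duality, which holds
for reflexive sheaves on a normal surface.
\end{proof}

\section{The exceptional surfaces}\label{s:4}

From now on $X$ satisfies the hypotheses of Theorem \ref{th:main}.

\subsection{The minimal model.}
Start with a dlt model without exceptional triple points, and run the
$(K_Z+\X+E)$--minimal model program over $V$. By \ref{facts}(ii) and (iv), no
exceptional triple point appears. So we may, and will, assume that $K_Z+\X+E$ is nef
over $V$.

\begin{lemma}\label{lem:flat}
$\X=X^\flat$ and $E\cap\X=C$. Exactly one component of $E$ meets $\X$.
\end{lemma}
\begin{proof}
The surface $\X$ is normal, and $C':=E\cap\X$ is its exceptional curve over $X$. The
curve $C'$ is non--empty, since $X$ is not a quotient singularity. By adjunction
$K_{\X}+C'$ is nef over $X$, and by (\ref{eq:nef}) so is $K_{X^\flat}+C$. The
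negativity lemma, applied in both directions, shows that their pullbacks to a common
resolution agree. The only divisor with discrepancy $-1$ for $(X^\flat,C)$ is $C$.
Hence $C'=C$ and $\X=X^\flat$.

As $Z$ is $\Q$--factorial, a component of $E$ which meets $\X$ meets it in a curve,
that is, in $C$. By \ref{facts}(ii) there is only one such component.
\end{proof}

Write $E=\sum_{j=0}^nS_j$, where $C\subset S_0$. No three components of $\X+E$ meet.
Thus their pairwise intersections consist of disjoint smooth projective curves, which we
call {\it double curves}. Computing $K_Z$ with the form $dx\wedge dy\wedge dz$, we write
\begin{equation}\label{eq:mA}
\dv(f)=\X+\sum_jm_jS_j,\qquad K_Z+E=\sum_jA_jS_j,\qquad c_j:=A_j/m_j.
\end{equation}
All the numbers $m_j$ and $A_j$ are positive.

\subsection{The dual graph.}
Let $B$ be a double curve lying on the components $P$ and $Q$ of $\X+E$, whose
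multiplicities in $\dv(f)$ are $m_P$ and $m_Q$. Then $P\cdot B$ is the
self--intersection $(B^2)_Q$ of $B$ in $Q$. From $\dv(f)\cdot B=0$ we get
\begin{equation}\label{eq:sign}
m_P\,(B^2)_Q+m_Q\,(B^2)_P=0.
\end{equation}

\begin{lemma}\label{lem:tree}
(a) Each $S_j$ contains exactly one double curve $B_j$ of positive self--intersection,
and its other double curves are negative. One has $B_0=C$. The dual graph of $E$ is a
tree, and for $j\neq0$ the curve $B_j$ is the edge leading from $S_j$ towards $S_0$.

(b) If $d_j$ is the number of negative double curves of $S_j$, then $b_2(S_j)=1+d_j$.
\end{lemma}
\begin{proof}
(a) The curve $C$ is negative in $\X$, hence positive in $S_0$ by (\ref{eq:sign}). If
one double curve of a component is positive, then by the Hodge index theorem the others
are negative. By (\ref{eq:sign}) they are positive in the adjacent components. Since
$E$ is connected, this process reaches every component. Each double curve other than
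$C$ is positive on exactly one side. So the graph has $n+1$ vertices and $n$ edges, and
the statement follows.

(b) Since $Z$ has rational singularities, $R^i\pi_*\cO_Z=0$ for $i>0$. By the
exponential sequence, every class of $H^2(E,\Z)$ comes from a line bundle on an analytic
neighborhood of $E$. The ring $\C\{x,y,z\}$ is factorial, so this bundle is given by a
divisor supported on $E$. Hence $b_2(E)\leq n+1$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
\textstyle\sum_jb_2(S_j)\leq b_2(E)+n\leq 2n+1.
\end{equation}
On the other hand, $b_2(S_j)\geq1+d_j$ and $\sum_j(1+d_j)=2n+1$.
\end{proof}

For $j\neq0$ let $S_{j^+}$ be the other component containing $B_j$. We regard the tree
as rooted at $0$, so that $j^+$ is the parent of $j$. By (\ref{eq:mA}) and
(\ref{eq:sign}),
\begin{equation}\label{eq:cj}
(K_Z+\X+E)\cdot B_j=(c_{j^+}-c_j)\,m_{j^+}\,(B_j^2)_{S_j}\qquad(j\neq0).
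\end{equation}
Similarly, $(K_Z+\X+E)\cdot C=(1-c_0)(C^2)_{S_0}$. Hence nefness gives
\begin{equation}\label{eq:mono}
c_0\leq1\qquad\text{and}\qquad c_j\leq c_{j^+}.
\end{equation}

\subsection{A positivity property.}
We do not know the sign of $K_{S_j}\cdot B_j$ in general. The next proposition is a
substitute for its negativity.

\begin{proposition}\label{prop:H}
For every $j$ there is a resolution $\phi:T\to S_j$ and an effective nef $\Q$--divisor
$H$ on $T$, supported on $\phi^{-1}(B_j)$, such that $K_T\cdot H<0$.
\end{proposition}
\begin{proof}
If $K_{S_j}\cdot B_j<0$, we take $H=\phi^*B_j$. This inequality holds for $j=0$, since
adjunction gives $K_{S_0}\cdot C\leq(K_Z+E)\cdot C=A_0\,(C^2)_{\X}<0$. It also holds if
$c_j=c_{j^+}$, since then adjunction and (\ref{eq:cj}) give
$(K_{S_j}+B_j)\cdot B_j\leq0$.

So assume that $j\neq0$ and $c:=c_j<c_{j^+}$. In particular, $c<1$. Let $J$ consist of
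$j$ and its descendants, and let $L$ be the union of the surfaces $S_i$ with
$i\in J\setminus j$.

{\it Step 1: one has $c_i>c$ for all $i\notin J$.} Indeed,
$$\pi^*(K_V+cX)=K_Z+c\X+\textstyle\sum_i\big(1-m_i(c_i-c)\big)S_i.$$
The non--klt locus of this pair is the union of the surfaces $S_i$ with $c_i\leq c$. It
is connected, and $S_j$ is one of its components while $S_{j^+}$ is not. As the dual
graph is a tree, all its components are indexed by $J$.

{\it Step 2: contraction of the components not indexed by $J$.} Put
$F:=\sum_{i\notin J}m_i(c_i-c)S_i$. By Step 1 it is effective, and its support is
$\cup_{i\notin J}S_i$. Numerically over $V$ we have
$$K_Z+E+c\X\equiv F+F',$$
where $F'$ is supported on $L$. The set $L$ is disjoint from the support of $F$.

By the negativity lemma $F$ is not nef over $V$, so some extremal ray has negative
intersection with $F$. Such a ray lies in the closed cone generated by the curves in the
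support of $F$, and $F'$ vanishes on this cone. Thus the ray is negative for the dlt pair
$(Z,E+c\X)$, and it can be contracted or flipped. This step is an isomorphism on the
complement of the support of $F$. Hence we can repeat the argument as long as the strict
transform of $F$ is non--zero.

The process ends with a $\Q$--factorial dlt pair $(Z^*,E^*+cX^*)$, projective over $V$,
whose exceptional components are indexed by $J$. The complement of the support of $F$
in $Z$ is an open subset of $Z^*$. Let $S^*$ be the strict transform of $S_j$. It
contains $S_j\setminus B_j$ as an open subset, and in particular it contains the $d_j$
negative double curves of $S_j$. The other components of $E^*$, and the curves along
which they meet, are unchanged. So (\ref{eq:MV}), applied to $Z^*$, gives
$b_2(S^*)\leq1+d_j$.

{\it Step 3: the divisor $H$.} The surface $X^*$ meets $E^*=S^*\cup L$. It is disjoint
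from $L$ and from $S_j\setminus B_j$, because $\X$ is. Therefore $\Gamma:=X^*|_{S^*}$
is a non--zero effective $\Q$--divisor, disjoint from $S_j\setminus B_j$.

The components of $\Gamma$ are orthogonal to the $d_j$ negative double curves. By the
bound on $b_2(S^*)$, they are positive multiples of a single class of positive square.
Hence $\Gamma$ is nef and $\Gamma^2>0$. Adjunction, together with the formulae
(\ref{eq:mA}) pushed forward to $Z^*$, gives
$$K_{S^*}\cdot\Gamma\leq(K_{Z^*}+E^*)\cdot\Gamma=A_j\,S^*\cdot\Gamma
=-c\,X^*\cdot\Gamma=-c\,\Gamma^2<0.$$
Take for $T$ a common resolution of $S_j$ and $S^*$, and for $H$ the pullback of
$\Gamma$.
\end{proof}

\begin{proposition}\label{prop:B}
For every $j$ and every $i\geq0$ one has $H^1(\cO_{B_j}(iB_j))=0$, where the sheaf is
computed in $S_j$.
\end{proposition}
\begin{proof}
Write $S=S_j$ and $B=B_j$. Assume first that $i\geq1$ and that the group is non--zero.
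Apply $\mathcal{H}om(-,\cO(K_S))$ to
$$0\to\cO((i-1)B)\to\cO(iB)\to\cO_B(iB)\to0.$$
This identifies $\mathcal{H}om(\cO_B(iB),\omega_B)$ with $\cO_B(K_S-(i-1)B)$. By duality
on $B$, the latter sheaf has a non--zero section $s$.

Put $\cA:=\cO(K_S-(i-1)B)$, and take $\phi:T\to S$ and $H$ as in Proposition
\ref{prop:H}. The singularities of $S$ are rational, so local sections of $\cA$ pull
back to regular 2--forms on $T$. For a curve $G\subset\phi^{-1}(B)$ let $n_G\geq0$ be
the least order of such a form along $G$, and put $N:=\sum_G n_GG$.

We claim that $(K_T-N)\cdot G\geq0$ for every such $G$. If $G$ is exceptional, a form
of order $n_G$ restricts to a non--zero section of $\cO_T(K_T-N)|_G$. If $G$ is the
strict transform of $B$, then $n_G=i-1$, and pullback induces a non--zero map
$$\cO_B(K_S-(i-1)B)\to\phi_*\big(\cO_T(K_T-N)|_G\big).$$
The image of $s$ is a non--zero section. This proves the claim.

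Since $H$ is effective and supported on $\phi^{-1}(B)$, we get $(K_T-N)\cdot H\geq0$.
But $K_T\cdot H<0$, and $N\cdot H\geq0$ because $H$ is nef. This is a contradiction.

For $i=0$ we must show that every $B_j$ is rational. This is true for $B_0=C$. Assume
that it holds for $B=B_j$, and let $B'$ be another double curve of $S=S_j$. Since $B'$
is disjoint from $B$, the case already proved shows that $H^2(S,\cO(iB-B'))$ is
independent of $i\geq0$. It vanishes for $i\gg0$, so $H^2(S,\cO(-B'))=0$. By Lemma
\ref{lem:q} also $H^1(\cO_S)=0$. Hence $H^1(\cO_{B'})=0$, and we conclude by induction
along the tree.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{s:5}

\subsection{The contractions.}
Number the components so that $j^+<j$ for all $j\neq0$.

\begin{proposition}\label{prop:Y}
For $j=n,n-1,\ldots,0$ there is a normal threefold $Y_j$, projective over $V$, and a
birational morphism $Z\to Y_j$ over $V$, with the following properties.

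(1) The morphism contracts the connected components of $\cup_{i>j}S_i$ to distinct
points, and it is an isomorphism elsewhere.

(2) $\cO_{Y_j}(D)$ is Cohen--Macaulay for every divisor $D$ supported over $0\in V$.

(3) The image $S$ of $S_j$ in $Y_j$ is a normal surface, and $H^1$ of every reflexive
sheaf of rank one on $S$ vanishes. The divisor $S$ is $\Q$--Cartier and $-S|_S$ is
ample. For $D$ as in (2), the sheaf $\cO_{Y_j}(D)/\cO_{Y_j}(D-S)$ is reflexive of rank
one on $S$.
\end{proposition}
\begin{proof}
For $Y_n=Z$, property (2) is \ref{facts}(i). Assume that $Y=Y_j$ satisfies (1) and (2).
We prove (3), and then we construct $Y_{j-1}$ if $j>0$.

{\it Property (3).} By (2), the quotient $\cO_Y(D)/\cO_Y(D-S)$ is a Cohen--Macaulay
sheaf of rank one on $S$. For $D=0$ this says that $S$ is Cohen--Macaulay. Outside
finitely many points $S$ is isomorphic to an open subset of $S_j$. So $S$ is normal, and
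the quotients are reflexive.

The map $S_j\to S$ contracts exactly the $d_j$ negative double curves. By Lemma
\ref{lem:tree}(b), $S$ has rank one. Near $B_j$ the map is an isomorphism. Hence
Proposition \ref{prop:B} verifies the hypotheses of Theorem \ref{th:van}(b), which gives
the vanishing.

Near a contracted point lying on $S$ we have $\dv(f)=m_jS$. Near the other points of
$S$ the threefold $Y$ is isomorphic to $Z$. Thus $S$ is $\Q$--Cartier. By
(\ref{eq:sign}) we have $S\cdot B_j<0$. As $S$ has rank one, $-S|_S$ is ample.

We record a consequence of (3). For $D$ as in (2), any Cartier divisor $G$ on $Y$, and
any open set $U\subset Y$ containing $S$,
\begin{equation}\label{eq:onto}
H^1(U,\cO(G+D-S))\to H^1(U,\cO(G+D))\quad\text{is onto.}
\end{equation}

{\it The contraction of $S$.} We follow the proof of Castelnuovo's criterion. Since $S$
has rank one, there is an ample Cartier divisor $G$ on $Y$ and an integer $r>0$ such
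that $rS$ is Cartier and $(G+rS)|_S$ is numerically trivial. As $H^1(\cO_S)=0$, this
line bundle is torsion. Replacing $G$ and $r$ by multiples, we may assume that it is
trivial, that $G$ is very ample, and that $H^1(Y,\cO(G))=0$.

By (\ref{eq:onto}), $H^1(Y,\cO(G+(r-1)S))=0$. Hence $\cO(G+rS)$ has a section which
vanishes nowhere on $S$. Together with the sections coming from $\cO(G)$, it defines a
morphism over $V$ which contracts $S$ to a point and embeds $Y\setminus S$ in the
complement of that point. Let $\rho:Y\to Y_{j-1}$ be its Stein factorization, and put
$p=\rho(S)$. Then (1) holds for $Y_{j-1}$.

{\it Property (2) for $Y_{j-1}$.} Only the point $p$ has to be considered. Let $U'$ be
an affine neighborhood of $p$, and put $U=\rho^{-1}(U')$. We use the same letter for $D$
and for its strict transform on $Y$. The divisor $-S$ is $\rho$--ample, so by Serre
vanishing $H^1(U,\cO(D+iS))=0$ for $i\ll0$. By (\ref{eq:onto}) the same holds for every
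$i\in\Z$. Since $S$ is $\Q$--Cartier, the inclusion of $U\setminus S=U'\setminus p$ in
$U$ is an affine morphism. Therefore
$$H^2_p(\cO_{Y_{j-1}}(D))=H^1(U'\setminus p,\cO(D))
=\varinjlim_i\,H^1(U,\cO(D+iS))=0.$$
The sheaf $\cO_{Y_{j-1}}(D)$ is reflexive, so its local cohomology at $p$ vanishes in
degrees $0$ and $1$ too. Hence it is Cohen--Macaulay at $p$.
\end{proof}

\subsection{Lifting sections from the central curve.}
Put $Y=Y_0$, and let $S$ be its only exceptional divisor. Near $\X=X^\flat$ the
threefold $Y$ is isomorphic to $Z$. Fix $\lambda\geq0$ and write
$\cS_\lambda:=\cO_Y(-\lambda S)/\cO_Y(-(\lambda+1)S)$.

The divisor $-S$ is ample over $V$. So Serre vanishing and (\ref{eq:onto}) give
$H^1(Y,\cO(iS))=0$ for all $i\in\Z$. In particular,
\begin{equation}\label{eq:lift1}
H^0(Y,\cO(-\lambda S))\to H^0(S,\cS_\lambda)\quad\text{is onto.}
\end{equation}

By \ref{facts}(i), the sheaf $\cO_Y(-\lambda S)/\cO_Y(-\lambda S-\X)$ is
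Cohen--Macaulay of rank one on $\X$. It agrees with $\cO_{\X}(-\lambda C)$ outside a
finite set, because $S$ and $\X$ are smooth and transversal at the generic point of $C$.
Hence the two sheaves are equal. It follows that the restriction of functions induces a
surjection $\cS_\lambda\to\cL_\lambda$.

As $\cL_\lambda$ is a line bundle on $C$, the kernel of this surjection is reflexive of
rank one on $S$. By Proposition \ref{prop:Y}(3) its $H^1$ vanishes. Thus
\begin{equation}\label{eq:lift2}
H^0(S,\cS_\lambda)\to H^0(C,\cL_\lambda)\quad\text{is onto.}
\end{equation}

The sections of $\cO_Y(-\lambda S)$ are regular functions on $V$. By (\ref{eq:lift1})
and (\ref{eq:lift2}), every non--zero element of $H^0(C,\cL_\lambda)$ is therefore the
initial form of a function on $X$. This proves (\ref{eq:goal}), and with it Theorem
\ref{th:main}. \qed

\subsection{Consequences.}

\begin{corollary}
Let $X=\{f=0\}$ be as in Theorem \ref{th:main}.

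(a) The Milnor number and the signature of the Milnor fiber are determined by the link:
$$\mu=12P(M)+K^2+|\mathcal V|,\qquad \sigma=8\,\frsw(M).$$

(b) If $R$ is generated by three elements, then $f$ is semi--weighted homogeneous in
suitable coordinates.
\end{corollary}
\begin{proof}
Part (a) follows from the formulae $\mu=12p_g+K^2+|\mathcal V|$ and
$-\sigma=8p_g+K^2+|\mathcal V|$ of Laufer and Durfee, see \cite[\S 2]{NS}.

For (b), lift three homogeneous generators of $R=\gr\cO_{X,0}$ to functions. The lifts
generate the maximal ideal, so they are coordinates on $(\C^3,0)$. Give them the degrees
of the generators as weights. Since their initial forms generate $\gr\cO_{X,0}$, the
weight filtration induces the filtration by $\ord_C$. So $R=\C[x,y,z]/(f_0)$, where
$f_0$ is the weighted initial form of $f$. As $R$ is normal, $f_0$ has an isolated
singularity.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:flat} does not use the hypothesis on triple points. The
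hypothesis is needed for Lemma \ref{lem:tree}, which provides a surface of rank one at
each stage of the contraction. It is needed again in Proposition \ref{prop:H}, to
separate the supports of $F$ and $F'$. An extension of this proof to all hypersurfaces
with star--shaped graph would have to replace these two steps.
\end{remark}

\end{document}
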